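\documentclass[onecolumn,amsmath,amssymb,pre]{revtex4}
\usepackage{bm}

\begin{document}

\title{Subdiffusion in a system with many partially permeable walls and an arbitrary absorption rule}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a subdiffusing particle which can be absorbed only while it passes through a thin wall. This process has been solved for one flat wall with constant absorption probabilities in a uniform medium. Here there is any finite number of walls, each region has its own subdiffusion parameters, and absorption may depend on the earlier passages. For flat walls we find the Laplace transform of the joint distribution of the position and of all numbers of passages. It is a product with one explicit factor per region, and it gives the Green's functions for any absorption probability depending on these numbers. We show that a wall has a pair of linear boundary conditions independent of its surroundings if and only if its absorption probabilities are constant. In a uniform medium these conditions have no memory; the fractional conditions proposed earlier fail when a second wall is added. For walls of any smooth shape in one, two, and three dimensions we derive the long time form of the survival probability, with an error that is uniform over all absorption rules. No assumption is made about the moments or the tail of the number of passages before absorption.
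\end{abstract}

\maketitle

\section{Introduction\label{sec1}}

Filters, skin, and biological cells contain thin membranes which let some molecules through and remove others. Such systems usually have several membranes, which may be curved and may separate different media. In gels and cells the motion between the membranes is often subdiffusive, with a waiting time density $\psi(t)\sim t^{-1-\alpha}$, $0<\alpha<1$ \cite{mk}. A molecule may also be altered by a passage, so that its chance of being absorbed depends on the passages it has already made.

Koszto{\l}owicz \cite{tk2020}, building on the random walk model of Ref. \cite{tk2015}, introduced the partially permeable partially absorbing wall (PPAW), at which absorption is possible only during a passage. He treated one wall on a line, a uniform medium, and constant probabilities $\rho_A$, $\rho_B$ of surviving a passage in the two directions. By counting the passages he obtained the Green's functions, two boundary conditions with fractional time derivatives, and a survival probability $W(t)\sim t^{-\alpha/2}$. He recommended these boundary conditions for systems with several walls.

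For normal diffusion without absorption, motion through a wall is the snapping out Brownian motion of Lejay \cite{lejay}. The density of the position is known for many layers \cite{moutal,bressloff}, and for subdiffusion in two different media \cite{tk2019}. Less is known about the numbers of passages. Kay and Giuggioli \cite{kay} found their distribution for one symmetric barrier and remarked that several barriers lead to a complicated combinatorial problem. Grebenkov \cite{greb2024} wrote the distribution for an interface between two domains as a nested spectral series, which simplifies for concentric spheres. General reaction laws have also been expressed by thresholds on boundary local times, for one target \cite{greb2020} and for several targets in a single domain \cite{grebmulti}.

We extend the three results of Ref. \cite{tk2020}. For any number of flat walls we solve the counting problem in closed form, Eqs. (\ref{product}), (\ref{inner}), and (\ref{outer}). We determine exactly which walls can be described by boundary conditions, Sec. \ref{sec4b}. For walls of any smooth shape we find the long time form of $W$ for all absorption rules at once, Eq. (\ref{main}). To our knowledge these results are new also for normal diffusion. Two classical ideas are used. The first is the coding of a path by its successive exits from each region, which underlies the BEST theorem and has been applied to Markov jump processes \cite{huang}. The second is the proof of Tauberian theorems by rescaling \cite{feller}. Mittag--Leffler limits for occupation times go back to Darling and Kac \cite{dk}; for tails of randomly stopped sums see Ref. \cite{dfk} and the references therein.

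\section{Method\label{sec2}}

There are $M$ walls in a space of dimension $d\leq 3$. For $d=1$ they are points $a_1<\ldots<a_M$, and the regions are $\Omega_j=(a_j,a_{j+1})$, $j=0,\ldots,M$, with $a_0=-\infty$ and $a_{M+1}=\infty$. For $d=2,3$ the walls are disjoint, smooth, closed, connected curves or surfaces, possibly nested. They again define $M+1$ regions, of which $\Omega_0$ is unbounded. In every case the regions, linked by the walls, form a tree. Each side of each wall has a constant permeability $\sigma>0$. For $x\in\partial\Omega_j$ we write $\sigma(x)$ for the permeability on the side facing $\Omega_j$.

Inside $\Omega_j$ the Green's function $P(x,t;x_0)$ obeys
\begin{equation}\label{sub}
\frac{\partial P}{\partial t}=D_j\frac{\partial^{1-\alpha_j}}{\partial t^{1-\alpha_j}}\nabla^2P,\qquad 0<\alpha_j\leq 1,
\end{equation}
with the Riemann--Liouville derivative. We write $\hat f(s)=\int_0^\infty {\rm e}^{-st}f(t)dt$, $s>0$, and $\kappa_j=\sqrt{s^{\alpha_j}/D_j}$. Let $G_j(x,y)=G_j(y,x)$ be the solution, vanishing at infinity, of
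\begin{equation}\label{robin}
(\kappa_j^2-\nabla^2)G_j=\delta(x-y)\ \ {\rm in}\ \Omega_j,\qquad (\partial_n+\sigma)G_j=0\ \ {\rm on}\ \partial\Omega_j,
\end{equation}
where $\partial_n$ is the outward normal derivative. For $y\in\partial\Omega_j$ the unit source moves to the right-hand side of the boundary condition.

The motion is a sequence of sojourns in the regions. For a sojourn in $\Omega_j$ which begins at $y$, the functions
\begin{equation}\label{sojourn}
\frac{\kappa_j^2}{s}\,G_j(x,y),\ \ x\in\Omega_j,\qquad{\rm and}\qquad \sigma(x)G_j(x,y),\ \ x\in\partial\Omega_j,
\end{equation}
are the Laplace transforms of the density of being at $x$ before the next passage and of the density of making that passage at $x$, respectively. The next sojourn starts afresh at the same point on the other side of the wall. This is the construction of Refs. \cite{lejay,bressloff} with each sojourn subordinated by a stable clock. For $d=1$ we derive Eq. (\ref{sojourn}) from the random walk in Sec. \ref{sec3}. For $d=2,3$ we take it as the definition of the model.

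Let $\xi_n$ be the place and direction of the $n$-th passage, and $\xi_0=x_0$. We call the sequence $(\xi_n)$ the itinerary. {\it An absorption rule is any prescription which gives the probability of absorption at the $n$-th passage as a function of $\xi_1,\ldots,\xi_n$.} We denote by $\nu$ the number of the absorbing passage, with $\nu=\infty$ if there is none.

For $d=1$ let $\sigma_j^+$ and $\sigma_j^-$ be the permeabilities of wall $j$ for passages to the right and to the left. Let ${\bm k}=(k_j^+,k_j^-)_{j=1}^M$ be the numbers of such passages, and put $k_0^\pm=k_{M+1}^\pm=0$. If the probability of surviving these passages is a function $\rho({\bm k})$, then
\begin{equation}\label{sum}
P(x,t;x_0|\rho)=\sum_{\bm k}\rho({\bm k})P^{({\bm k})}(x,t;x_0),
\end{equation}
where $P^{({\bm k})}$ is the joint distribution of $x$ and ${\bm k}$ for non--absorbing walls.

\section{Particle random walk in a system with many non--absorbing walls\label{sec3}}

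We use the discrete model of Ref. \cite{tk2020}. The distance between sites is $\varepsilon$, the waiting time in $\Omega_j$ has the transform $\hat\psi_j=1/(1+\varepsilon^2\kappa_j^2/2)$, and an attempt to pass a wall succeeds with probability $\varepsilon\sigma$. The waiting time is renewed at each jump, so a sojourn depends on the past only through its starting point.

Let $P_n(m)$ be the probability of going from $m_0$ to $m$ in $n$ steps without a passage, and let $g(m)=(\varepsilon/2)\sum_{n\geq0}\hat\psi_j^{n+1}P_n(m)$. Summing the difference equations for $P_n$ we get, at an inner site $m$ and at the last site $N$ before a wall,
\begin{eqnarray}
\kappa_j^2g(m)-\frac{g(m+1)-2g(m)+g(m-1)}{\varepsilon^2}&=&\frac{\delta_{m,m_0}}{\varepsilon},\\
\frac{g(N)-g(N-1)}{\varepsilon}+(\sigma+\varepsilon\kappa_j^2)g(N)&=&\delta_{N,m_0},
\end{eqnarray}
with a mirror equation at the other end. The transformed probability density equals $\kappa_j^2g(m)/s$, and the transformed density of the passage time equals $\sigma g(N)$. The solution is a combination of $\eta^{\pm m}$, where $\eta+1/\eta=2+\varepsilon^2\kappa_j^2$ and $\eta<1$. Since $\eta^{x/\varepsilon}\to{\rm e}^{-\kappa_jx}$, we have $g\to G_j$ when $\varepsilon\to0$, which gives Eq. (\ref{sojourn}).

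Let $x_0\in\Omega_i$ and $x\in\Omega_f$. The numbers of passages must satisfy
\begin{equation}\label{adm}
k_j^+-k_j^-={\bf 1}_{f\geq j}-{\bf 1}_{i\geq j},\qquad j=1,\ldots,M,
\end{equation}
where ${\bf 1}$ is the indicator function. The function $\hat P^{({\bm k})}$ is a finite sum, over itineraries, of products of the factors (\ref{sojourn}). For one wall there is a single itinerary, but for more walls their number grows exponentially. We perform the sum in three stages.

\begin{enumerate}
\item For each region we list, in order, the ends through which the particle has left it. We call this list the word of the region. The word of $\Omega_j$ has $k_j^-$ letters $a_j$ and $k_{j+1}^+$ letters $a_{j+1}$. If $j\neq f$, the word is empty or its last letter points towards $\Omega_f$. The words determine the itinerary.

\item Conversely, if Eq. (\ref{adm}) holds, every family of words with these properties comes from an itinerary. To see this, start in $\Omega_i$ and always follow the first unused letter of the current region, until there is none. Let $n_j$ be the length of the word of $\Omega_j$. By Eq. (\ref{adm}), exactly $n_j+\delta_{jf}-\delta_{ji}$ letters point into $\Omega_j$. Stopping in $\Omega_j$ requires $n_j+1-\delta_{ji}$ entries. Hence the walk stops in $\Omega_f$, and all letters pointing into $\Omega_f$ have been used. The words of its neighbours are then exhausted, since they are empty or end with such letters. A region $\Omega_j$, $j\neq f$, with an exhausted word has been entered $n_j-\delta_{ji}$ times, so all letters pointing into it have been used as well. By induction on the distance from $\Omega_f$, all words are exhausted.

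\item The particle can return to a region only through the end by which it last left it. Its first sojourn in $\Omega_j$ starts at $x_j^*$, where $x_i^*=x_0$, $x_j^*=a_j$ for $j>i$, and $x_j^*=a_{j+1}$ for $j<i$. Thus the product of the factors (\ref{sojourn}) belonging to $\Omega_j$ depends only on the word of $\Omega_j$, and the sums over the words of different regions separate.
\end{enumerate}

For one region we define
\begin{equation}\label{words}
G_j^{m,n}(x,y)=\sum G_j(x,y_{m+n})\prod_{l=1}^{m+n}\sigma(y_l)G_j(y_l,y_{l-1}),\qquad y_0=y,
\end{equation}
where the sum runs over the words $(y_1,\ldots,y_{m+n})$ with $m$ letters $a_j$ and $n$ letters $a_{j+1}$. For every ${\bm k}$ satisfying Eq. (\ref{adm}) we obtain
\begin{equation}\label{product}
\hat P^{({\bm k})}(x,s;x_0)=\frac{\kappa_f^2}{s}\,G_f^{k_f^-,\,k_{f+1}^+}(x,x_f^*)\prod_{j\neq f}\Pi_j,
\end{equation}
where $\Pi_j=1$ if $k_j^-=k_{j+1}^+=0$, and otherwise
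\begin{equation}\label{factors}
\Pi_j=\left\{\begin{array}{ll}
\sigma_{j+1}^+\,G_j^{k_j^-,\,k_{j+1}^+-1}(a_{j+1},x_j^*),& j<f,\\[2mm]
\sigma_j^-\,G_j^{k_j^--1,\,k_{j+1}^+}(a_j,x_j^*),& j>f.
\end{array}\right.
\end{equation}
Here and below, quantities with a negative number of passages are zero.

\section{Subdiffusion in a system with many partially permeable partially absorbing walls\label{sec4}}

We first evaluate the factors in Eq. (\ref{product}). Next we discuss the boundary conditions. Finally we turn to walls of any shape and find the survival probability.

\subsection{Green's functions\label{sec4a}}

Consider an inner region of width $\ell=a_{j+1}-a_j$. We omit the index $j$ where possible and put $\sigma_L=\sigma_j^-$, $\sigma_R=\sigma_{j+1}^+$. Separating the last letter in Eq. (\ref{words}), we find that the series ${\cal G}=\sum_{m,n}z_L^mz_R^nG^{m,n}$, convergent for small $z_L$ and $z_R$, satisfies
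\begin{equation}
{\cal G}(x,y)=G(x,y)+z_L\sigma_LG(x,a_j){\cal G}(a_j,y)+z_R\sigma_RG(x,a_{j+1}){\cal G}(a_{j+1},y).
\end{equation}
Therefore ${\cal G}$ solves Eq. (\ref{robin}) with the permeabilities $\sigma_L(1-z_L)$ and $\sigma_R(1-z_R)$. Let
\begin{equation}
S(u)=\frac{\sinh\kappa u}{\kappa},\qquad c_{L,R}(u)=\cosh\kappa u+\sigma_{L,R}S(u),\qquad
\Delta=(\sigma_L+\sigma_R)\cosh\kappa\ell+(\kappa^2+\sigma_L\sigma_R)S(\ell),
\end{equation}
and let $p=\min(x,y)-a_j$, $q=a_{j+1}-\max(x,y)$. Dividing the product of the left and right solutions by their Wronskian we get
\begin{equation}\label{gen}
{\cal G}(x,y)=\frac{[c_L(p)-z_L\sigma_LS(p)]\,[c_R(q)-z_R\sigma_RS(q)]}
{\Delta-z_L\sigma_Lc_R(\ell)-z_R\sigma_Rc_L(\ell)+z_Lz_R\sigma_L\sigma_RS(\ell)}.
\end{equation}
Since $c_L(\ell)c_R(\ell)-1=S(\ell)\Delta$, the denominator equals $\Delta[(1-V_Lz_L)(1-V_Rz_R)-V_Tz_Lz_R]$, where
\begin{equation}
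V_L=\frac{\sigma_Lc_R(\ell)}{\Delta},\qquad V_R=\frac{\sigma_Rc_L(\ell)}{\Delta},\qquad V_T=\frac{\sigma_L\sigma_R}{\Delta^2}.
\end{equation}
We expand the inverse of the square bracket first in powers of $V_T$ and then in powers of $z_L$ and $z_R$. Its coefficients are
\begin{equation}
Q_{m,n}=\sum_{l=0}^{\min(m,n)}\binom{m}{l}\binom{n}{l}V_L^{m-l}V_R^{n-l}V_T^l .
\end{equation}
Thus
\begin{eqnarray}\label{inner}
G^{m,n}(x,y)&=&\frac{1}{\Delta}\Big[c_L(p)c_R(q)Q_{m,n}-\sigma_LS(p)c_R(q)Q_{m-1,n}\nonumber\\
&&-\,\sigma_Rc_L(p)S(q)Q_{m,n-1}+\sigma_L\sigma_RS(p)S(q)Q_{m-1,n-1}\Big].
\end{eqnarray}
An outer region has one end $a$, of permeability $\sigma$. Replacing $\sigma$ by $\sigma(1-z)$ in the solution of Eq. (\ref{robin}) and expanding in $z$, we find that $G_0^{0,n}$ and $G_M^{n,0}$ have the form
\begin{equation}\label{outer}
\delta_{n,0}\,\frac{{\rm e}^{-\kappa|x-y|}-{\rm e}^{-\kappa u}}{2\kappa}+\frac{\sigma^n\,{\rm e}^{-\kappa u}}{(\kappa+\sigma)^{n+1}},\qquad u=|x-a|+|y-a|.
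\end{equation}

Equations (\ref{sum}), (\ref{product}), (\ref{inner}), and (\ref{outer}) give the transformed Green's functions for any number of walls and any $\rho({\bm k})$. As a check, take one wall at $a>x_0$ in a uniform medium, with $\sigma_A=\sigma_1^+$, $\sigma_B=\sigma_1^-$, and $V_{A,B}=\sigma_{A,B}/(\kappa+\sigma_{A,B})$. For $k\geq1$ we get
\begin{equation}
\hat P^{(k,k)}=\frac{\kappa^2}{s\sigma_A}V_A^{k+1}V_B^k\,{\rm e}^{-\kappa(2a-x-x_0)},\qquad
\hat P^{(k,k-1)}=\frac{\kappa^2}{s\sigma_B}V_A^kV_B^k\,{\rm e}^{-\kappa(x-x_0)}.
\end{equation}
With $\rho=\rho_A^{k^+}\rho_B^{k^-}$ these are the terms summed in Eqs. (40)--(44) of Ref. \cite{tk2020}.

\subsection{Boundary conditions at a wall\label{sec4b}}

In $\Omega_j$ we put $U=D_j\partial^{1-\alpha_j}P/\partial t^{1-\alpha_j}$, so that $\hat U=s\hat P/\kappa_j^2$ and the flux is $J=-\partial U/\partial x$. By Eq. (\ref{sojourn}), $\sigma U$ is the rate of passages out of a region. Let ${\bm 1}_j^\pm$ denote one passage through wall $j$ in the given direction. Decomposing a path at its last passage we have, for $x\in\Omega_j$,
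\begin{eqnarray}
\hat U^{({\bm k})}(x)&=&\delta_{{\bm k},0}\delta_{ji}G_j(x,x_0)+G_j(x,a_j)\,\sigma_j^+\hat U^{({\bm k}-{\bm 1}_j^+)}(a_j^-)\nonumber\\
&&+\,G_j(x,a_{j+1})\,\sigma_{j+1}^-\hat U^{({\bm k}-{\bm 1}_{j+1}^-)}(a_{j+1}^+).
\end{eqnarray}
Applying $\partial_n+\sigma$ at the ends of the regions we obtain
\begin{eqnarray}
J^{({\bm k})}(a_j^-)&=&\sigma_j^+U^{({\bm k})}(a_j^-)-\sigma_j^-U^{({\bm k}-{\bm 1}_j^-)}(a_j^+),\label{h1}\\
J^{({\bm k})}(a_j^+)&=&\sigma_j^+U^{({\bm k}-{\bm 1}_j^+)}(a_j^-)-\sigma_j^-U^{({\bm k})}(a_j^+).\label{h2}
\end{eqnarray}

We now single out one wall, located at $a$, with permeabilities $\sigma_A$ on its left side and $\sigma_B$ on its right side. Suppose that it has constant survival probabilities $\rho_A$ and $\rho_B$, so that $\rho({\bm k})$ depends on its passages only through the factor $\rho_A^{k^+}\rho_B^{k^-}$. Multiplying Eqs. (\ref{h1}) and (\ref{h2}) by $\rho({\bm k})$ and summing we get
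\begin{equation}\label{bcU}
J(a^-)=\sigma_AU(a^-)-\rho_B\sigma_BU(a^+),\qquad J(a^+)=\rho_A\sigma_AU(a^-)-\sigma_BU(a^+).
\end{equation}
If the medium is the same on both sides, the fractional derivative cancels and
\begin{eqnarray}
-\partial_xP(a^-,t)&=&\sigma_AP(a^-,t)-\rho_B\sigma_BP(a^+,t),\label{bc1}\\
-\partial_xP(a^+,t)&=&\rho_A\sigma_AP(a^-,t)-\sigma_BP(a^+,t).\label{bc2}
\end{eqnarray}
These conditions hold for any $x_0$ and any other walls, and they do not contain $\alpha$. For $\rho_A=\rho_B=1$ they have the form known for normal diffusion through an asymmetric barrier \cite{kay}.

The first condition of Ref. \cite{tk2020}, Eq. (63) there, is $\rho_A\sigma_A\hat P(a^-)=(\sigma_B+\kappa)\hat P(a^+)$. By Eq. (\ref{bc2}) it holds exactly when $\partial_x\hat P(a^+)=-\kappa\hat P(a^+)$. This is true when the right side is an initially empty half-line, as in that paper. Now place a second wall, with primed parameters, at $a+\ell$. Equations (\ref{bc1}) and (\ref{bc2}) at this wall show that between the walls
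\begin{equation}\label{refl}
\hat P\propto{\rm e}^{-\kappa(x-a)}+r\,{\rm e}^{-2\kappa\ell}{\rm e}^{\kappa(x-a)},\qquad
r=\frac{\kappa-\tilde\sigma}{\kappa+\tilde\sigma},\qquad
\tilde\sigma=\sigma_A'-\frac{\rho_A'\rho_B'\sigma_A'\sigma_B'}{\kappa+\sigma_B'}.
\end{equation}
Since $r\to1$ for large $s$, the fractional condition is violated whenever $\rho_A>0$. Its fractional derivative describes the half-line behind the wall rather than the wall itself.

Next let the wall have a general absorption law. The particle starts on its left and survives $n$ passages through it with probability $\rho_n$, where $\rho_0=1$. We ask whether there are two independent relations
\begin{equation}\label{anybc}
\beta_1(s)\hat P(a^-)+\beta_2(s)\hat P(a^+)+\beta_3(s)\hat J(a^-)+\beta_4(s)\hat J(a^+)=0
\end{equation}
which remain valid when other, non--absorbing, walls are placed in the medium. This form covers all memory kernels and fractional derivatives.

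Fix $s$. Let $V_0$ be the transformed density of the time of the first passage through $a$. Let $V_A$ and $V_B$ now be the transformed densities of the time spent on the left and on the right of $a$ between two such passages. Put $y=V_AV_B$ and $E_m(y)=\sum_{k\geq0}\rho_{2k+m}y^k$. Summing over the passages, we find the rates of leaving the left side, arriving alive on the right, leaving the right side, and arriving alive on the left:
\begin{equation}\label{rates}
\begin{array}{ll}
\sigma_A\hat U(a^-)=V_0E_0(y),&\qquad \sigma_B\hat U(a^+)+\hat J(a^+)=V_0E_1(y),\\[1mm]
\sigma_B\hat U(a^+)=V_0V_BE_1(y),&\qquad \sigma_A\hat U(a^-)-\hat J(a^-)=V_0V_BE_2(y).
\end{array}
\end{equation}
After an invertible change of coefficients, Eq. (\ref{anybc}) therefore reads
\begin{equation}\label{split}
\beta_1'E_0(y)+\beta_2'E_1(y)+V_B\left[\beta_3'E_1(y)+\beta_4'E_2(y)\right]=0.
\end{equation}
A symmetric non--absorbing wall at $a+\ell$ has $r=\kappa/(\kappa+2\sigma')$ and gives
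\begin{equation}
V_B=\sigma_B\left[\sigma_B+\kappa\,\frac{1-r{\rm e}^{-2\kappa\ell}}{1+r{\rm e}^{-2\kappa\ell}}\right]^{-1},
\end{equation}
which is strictly monotonic in $\ell$. A wall on the left changes $V_A$ in the same way. Hence the pairs $(y,V_B)$ fill an open set, and Eq. (\ref{split}) separates into $\beta_1'E_0+\beta_2'E_1\equiv0$ and $\beta_3'E_1+\beta_4'E_2\equiv0$.

If $\rho_1>0$, neither $E_0$ nor $E_1$ vanishes identically, so each identity supplies at most one relation. Two relations exist only if $E_1=\rho_AE_0$ and $E_2=\rho_BE_1$ with some constants. This means that $\rho_{2k+1}=\rho_A\rho_{2k}$ and $\rho_{2k+2}=\rho_B\rho_{2k+1}$. The case $\rho_1=0$ is of this form too, with $\rho_A=0$. Together with Eq. (\ref{bcU}), this proves the following statement.

{\it A wall has two independent linear boundary conditions valid in all surroundings, with or without memory, if and only if its absorption probability in each direction does not depend on the number of earlier passages.} For all other walls one has to keep the numbers of passages, as in Eqs. (\ref{h1}) and (\ref{h2}), whose solution is Eq. (\ref{product}).

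\subsection{Probability that the particle has not been absorbed\label{sec4c}}

Now $d=1$, $2$, or $3$, and the shapes of the walls and the absorption rule are arbitrary. Let $T$ be the absorption time, $W(t)={\rm Prob}(T>t)$, and $W(\infty)={\rm Prob}(\nu=\infty)$. We write $\langle X\rangle_a=\langle X{\bf 1}_{\nu<\infty}\rangle$. Constants $c$, $C$ are positive and may depend on the walls, the media, and $x_0$, but not on the rule.

Let $G_j^0$ be the limit of $G_j$ for $s\to0$. Given the itinerary, the durations of the sojourns are independent of each other and of $\nu$. By Eq. (\ref{sojourn}), the duration of a sojourn from $y$ to $x$ has the transformed density $G_j(x,y)/G_j^0(x,y)$. In Appendix I we show that for $s\to0$
\begin{equation}\label{small}
1-\frac{G_j(x,y)}{G_j^0(x,y)}=\Phi_j(s)\,[h_j(x,y)+o(1)]
\end{equation}
uniformly in the end points, with a bounded function $h_j\geq0$. For a bounded region
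\begin{equation}\label{hb}
\Phi_j=s^{\alpha_j},\qquad h_j(x,y)=\frac{1}{D_jG_j^0(x,y)}\int_{\Omega_j}G_j^0(x,z)G_j^0(z,y)\,dz .
\end{equation}
For an unbounded region $h_j(x,y)=\lambda_jH_j(x)H_j(y)/G_j^0(x,y)$. Here $H_j$ is harmonic in $\Omega_j$, satisfies $(\partial_n+\sigma)H_j=0$ on the walls, and
\begin{equation}\label{hu}
\begin{array}{c|c|c|c}
\ d\ &\Phi_j&\lambda_j&\ H_j\ {\rm for}\ |x|\to\infty\ \\ \hline
1&s^{\alpha_j/2}&1/\sqrt{D_j}&|x|\\
2&\ 1/\ln(1/s)\ &1/(\pi\alpha_j)&\ln|x|\\
3&s^{\alpha_j/2}&\ 1/(4\pi\sqrt{D_j})\ &1
\end{array}
\end{equation}
Time is measured in an arbitrary fixed unit.

Let $\Phi$ be the largest of the $\Phi_j$ for small $s$, and call $\Omega_j$ dominant if $\Phi_j=\Phi$. For $d=1,3$ we have $\Phi=s^\mu$, where
\begin{equation}\label{mu}
\mu=\min\Big\{\min_{\Omega_j\ {\rm unbounded}}\alpha_j/2,\ \min_{\Omega_j\ {\rm bounded}}\alpha_j\Big\}.
\end{equation}
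For $d=2$ we have $\Phi=1/\ln(1/s)$ and we put $\mu=0$. Let $h=h_j$ for sojourns in dominant regions and $h=0$ for the others, and define
\begin{equation}
Z_n=\sum_{m=1}^nh(\xi_m,\xi_{m-1}),\qquad Z=Z_\nu .
\end{equation}
By Eq. (\ref{small}), the average of ${\rm e}^{-sT}$ for a given itinerary and a given $\nu<\infty$ equals ${\rm e}^{-L}$, where
\begin{equation}\label{L}
|L-\Phi Z|\leq\delta_1(s)\Phi\,\nu,\qquad \delta_1(s)\to0\ \ {\rm for}\ s\to0 .
\end{equation}

The error grows with $\nu$, about whose distribution nothing is assumed. However, a long itinerary is very unlikely to avoid the dominant regions. In Appendix II we show that on the event $\nu<\infty$
\begin{equation}\label{nuZ}
\nu\leq CZ+X,
\end{equation}
where $X\geq0$ has a finite mean and depends only on the itinerary without absorption. The function $\chi(z)=1-{\rm e}^{-z}$ is increasing and concave, with $\chi(0)=0$ and $\chi'\leq1$. Hence for small $s$ Eqs. (\ref{L}) and (\ref{nuZ}) give
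\begin{equation}
|\chi(L)-\chi(\Phi Z)|\leq C\delta_1\chi(\Phi Z)+\delta_1\Phi X .
\end{equation}
Since $s\hat W(s)-W(\infty)=\langle\chi(L)\rangle_a$, we get
\begin{equation}\label{lap}
\big|s\hat W(s)-W(\infty)-\langle\chi(\Phi Z)\rangle_a\big|\leq C\delta_1(s)\,\omega(\Phi),\qquad \omega(z)=\langle\chi(zZ)\rangle_a+z .
\end{equation}

To return to the time domain we use the function
\begin{equation}\label{F}
F_\mu(z)=-\sum_{n=1}^\infty\frac{(-z)^n}{n!\,\Gamma(1-n\mu)},\qquad
s\int_0^\infty{\rm e}^{-st}F_\mu(zt^{-\mu})\,dt=\chi(zs^\mu).
\end{equation}
For example, $F_0(z)=1-{\rm e}^{-z}$ and $F_{1/2}(z)={\rm erf}(z/2)$. This is the distribution function of the Mittag--Leffler variable $Y$, with moments $\langle Y^p\rangle=\Gamma(1+p)/\Gamma(1+\mu p)$, $p>-1$. Its density is continuous, equals $1/\Gamma(1-\mu)$ at zero, and decays faster than any power. Thus
\begin{equation}\label{Fb}
c\chi(z)\leq F_\mu(z)\leq C\chi(z),\qquad 0\leq zF_\mu'(z)\leq C\chi(z).
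\end{equation}
The usual Tauberian theorem does not apply, because $\omega$ need not vary regularly. In Appendix III we invert Eq. (\ref{lap}) without that assumption and obtain the following result.

{\it For given walls, media, and $x_0$ there is a function $\delta(t)$, tending to zero for $t\to\infty$, such that for every absorption rule}
\begin{equation}\label{main}
\big|W(t)-W(\infty)-W_*(t)\big|\leq\delta(t)\,\big[W_*(t)+\Phi(1/t)\big],\qquad
W_*(t)=\big\langle F_\mu\big(Z\,\Phi(1/t)\big)\big\rangle_a .
\end{equation}
The term $\Phi(1/t)$ in the bound is needed for rules which absorb the particle before it visits a dominant region.

By Eq. (\ref{nuZ}) and the bound $Z\leq C\nu$, the averages $\langle Z\rangle_a$ and $\langle\nu\rangle_a$ are finite or infinite together. If they are finite, as they always are for $d=3$, dominated convergence gives
\begin{equation}\label{finite}
W(t)-W(\infty)=\left[\frac{\langle Z\rangle_a}{\Gamma(1-\mu)}+o(1)\right]\Phi(1/t).
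\end{equation}

Suppose now that $\langle\nu\rangle_a=\infty$, so that $d\leq2$. Choose weights $w_j>0$ such that $w_j\sigma$ has the same value on the two sides of each wall; this is possible on a tree. Define
\begin{equation}\label{b}
b=\frac{\sum_{j\ {\rm dominant}}w_jv_j}{\sum_jw_j\int_{\partial\Omega_j}\sigma},
\end{equation}
where $v_j=|\Omega_j|/D_j$ for a bounded region, $v_j=1/\sqrt{D_j}$ for a half-line, and $v_0=4\pi/\alpha_0$ for $d=2$. For $d=1$ boundary integrals are sums over the ends. Appendix II shows that $|Z-b\nu|\leq\theta\nu+X_\theta$ for every $\theta>0$, with $\langle X_\theta\rangle<\infty$. For $\theta<b/2$, Eq. (\ref{Fb}) then gives, with $\Phi=\Phi(1/t)$,
\begin{equation}
\big|W_*(t)-\langle F_\mu(b\nu\Phi)\rangle_a\big|\leq C\theta\,\langle F_\mu(b\nu\Phi)\rangle_a+C\langle X_\theta\rangle\Phi .
\end{equation}
By Fatou's lemma $\langle F_\mu(b\nu\Phi)\rangle_a/\Phi\to\infty$. Since $\theta$ is arbitrary,
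\begin{equation}\label{infinite}
W(t)-W(\infty)\simeq\big\langle F_\mu\big(b\,\nu\,\Phi(1/t)\big)\big\rangle_a ,
\end{equation}
where $\simeq$ means that the ratio tends to one.

The right-hand side of Eq. (\ref{infinite}) is the probability that $Y/(b\Phi)<\nu<\infty$, with $Y$ independent of $\nu$. If ${\rm Prob}(n<\nu<\infty)\simeq An^{-\gamma}$, integration over $Y$ yields
\begin{equation}\label{power}
W(t)-W(\infty)\simeq\left\{\begin{array}{ll}
\displaystyle \frac{A\,\Gamma(1-\gamma)}{\Gamma(1-\mu\gamma)}\,[b\,\Phi(1/t)]^\gamma,&\ 0<\gamma<1,\\[4mm]
\displaystyle \frac{A\,b}{\Gamma(1-\mu)}\,\Phi(1/t)\ln\frac{1}{\Phi(1/t)},&\ \gamma=1.
\end{array}\right.
\end{equation}

As a check we return to one wall at $a>x_0$ on a line with a uniform medium. In each region $H(x)=|x-a|+1/\sigma$ and $G^0(a,y)=1/\sigma$, so $\sqrt D\,Z=a-x_0+\lceil\nu/2\rceil/\sigma_A+\lfloor\nu/2\rfloor/\sigma_B$. For $\sum_n\rho_n<\infty$, Eq. (\ref{finite}) becomes
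\begin{equation}
W(t)\simeq\frac{1}{\Gamma(1-\alpha/2)\sqrt{D}\,t^{\alpha/2}}\left[a-x_0+\sum_{k=0}^\infty\left(\frac{\rho_{2k}}{\sigma_A}+\frac{\rho_{2k+1}}{\sigma_B}\right)\right].
\end{equation}
For constant probabilities this is Eq. (73) of Ref. \cite{tk2020}, in which $x$ should be read as the position of the wall.

\section{Final remarks\label{sec5}}

The model of a wall which absorbs during a passage has been extended to many walls, different media, and absorption rules with memory. The results have the following consequences for filtering.
\begin{itemize}
\item A thick membrane can change the exponent of $W$. Take a slab of width $\ell$ and parameters $\alpha_1$, $D_1$ in a medium with parameter $\alpha$, and a particle starting outside. Let both surfaces have parameters $\sigma_A$, $\rho_A$ for entry and $\sigma_B$, $\rho_B$ for exit, with $\rho_A>0$ and $\rho_A\rho_B<1$. If $\alpha_1\geq\alpha/2$, then $W\sim t^{-\alpha/2}$, as for a thin wall. If $\alpha_1<\alpha/2$, only the slab is dominant. The mean number of sojourns in it is $\rho_A/(1-\rho_A\rho_B)$, and the mean of $h$ in each is $\int_{\Omega_1} G_1^0(z,a_1)dz/D_1=\ell/(2\sigma_BD_1)$. Hence
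\begin{equation}
W(t)\simeq\frac{\rho_A\,\ell}{2\sigma_BD_1(1-\rho_A\rho_B)\,\Gamma(1-\alpha_1)\,t^{\alpha_1}} .
\end{equation}

\item Walls which absorb less and less add their exponents. Let $d\leq2$, and let the $n$-th passage through wall $j$ be absorbing with probability $\gamma_j/n$, $0<\gamma_j<1$. The probability of surviving $k$ passages through this wall is asymptotically $k^{-\gamma_j}/\Gamma(1-\gamma_j)$. By Eq. (\ref{azuma}), wall $j$ receives a fraction of the passages close to its stationary value $\pi_j$, except with exponentially small probability. Thus ${\rm Prob}(\nu>n)\simeq An^{-\gamma}$, with $\gamma=\sum_j\gamma_j$ and $A=\prod_j\pi_j^{-\gamma_j}/\Gamma(1-\gamma_j)$. Each new wall raises the power of $\Phi(1/t)$ in Eq. (\ref{power}) until $\gamma$ reaches one. For $\gamma>1$, Eq. (\ref{finite}) applies and the power stays equal to one.

\item Since Eq. (\ref{main}) is uniform, the rule may be chosen depending on $t$. Let $d\leq2$ and let $N(t)$ be the number of passages through non--absorbing walls. Taking $\nu=\lceil z/(b\Phi(1/t))\rceil$ we get ${\rm Prob}(b\Phi(1/t)N(t)<z)\to F_\mu(z)$, a Darling--Kac law with an explicit constant. For one closed wall of length $\ell$ in the plane, with outer permeability $\sigma$, the limit distribution of $N(t)/\ln t$ is exponential with mean $\alpha_0\sigma\ell/(2\pi)$. It does not depend on the shape of the wall or on the medium inside.
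\end{itemize}

The product formula (\ref{product}) is given in the Laplace domain and is restricted to the one-dimensional system, because a particle need not return through a curved wall at the point where it left. Equation (\ref{main}) has no such restriction, but its proof gives no rate for $\delta(t)$. Rules which depend on the durations of the sojourns are not covered.

\section*{Appendix I}

We derive Eq. (\ref{small}) for $x\in\partial\Omega_j$ and $y\neq x$, where $y\in\partial\Omega_j$ or $y=x_0\in\Omega_j$. Expansions of this kind are familiar from low energy scattering theory; we need them uniformly up to the walls. We use standard properties of the Robin problem in a smooth domain. The function $G_j$ is positive and increases to $G_j^0$ when $s$ decreases to zero. On any bounded part of $\overline\Omega_j$,
\begin{equation}\label{bounds}
c\leq G_j^0(x,y)\leq C\,{\cal E}_d(|x-y|),\qquad {\cal E}_1=1,\quad {\cal E}_2(u)=1+|\ln u|,\quad {\cal E}_3(u)=1/u .
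\end{equation}
The lower bound comes from the maximum principle and Hopf's lemma; for the upper bound see, e.g., Ref. \cite{choi}. Since ${\cal E}_d$ is locally square integrable, $\int G_j^0(x,z)G_j^0(z,y)dz$ over a bounded set is bounded. We now omit the index $j$.

In a bounded region the resolvent identity gives $G^0-G=\kappa^2G^0\circ G^0-\kappa^4G^0\circ G^0\circ G$, where $\circ$ denotes integration over the common variable. Both kernels on the right are bounded and $G^0\geq c$, which proves Eqs. (\ref{small}) and (\ref{hb}). On a half-line $G(a,y)={\rm e}^{-\kappa|y-a|}/(\kappa+\sigma)$, and Eq. (\ref{small}) follows by expansion in $\kappa$.

For the unbounded region in $d=2,3$, take a sphere $\Sigma$ of radius $R$ which encloses the walls and $x_0$. Let $\Omega_R$ be the part of the region inside it. On $\Sigma$ we have $\partial_nG=-\Lambda_\kappa G$ and $\partial_nG^0=-\Lambda_0G^0$. The operator $\Lambda_\kappa$ multiplies a spherical harmonic of degree $l$ by
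\begin{equation}
\frac{l+d-2}{R}+e_l,\qquad e_l=\kappa\,\frac{K_{l+d/2-2}(\kappa R)}{K_{l+d/2-1}(\kappa R)},
\end{equation}
where $K$ is the modified Bessel function, and $e_l=0$ for $\kappa=0$. Green's identity in $\Omega_R$ gives
\begin{equation}\label{green}
G^0(x,y)-G(x,y)=\kappa^2\int_{\Omega_R}G^0(z,x)G(z,y)\,dz+\int_\Sigma G^0(\cdot,x)\,(\Lambda_\kappa-\Lambda_0)G(\cdot,y).
\end{equation}
The numbers $e_l$ are positive and decrease with $l$, because $K$ is log-convex in its order. For $d=3$, $e_0=\kappa$ and $e_1\leq\kappa^2R$. For $d=2$, $e_0\simeq1/[R\ln(1/\kappa)]$ and $e_1\simeq\kappa^2R\ln(1/\kappa)$. In both cases $\kappa^2$ and $e_1$ are $o(e_0)$.

The functions $G$ and $G^0$ are uniformly bounded on $\Sigma$. By Parseval's identity, the right-hand side of Eq. (\ref{green}) therefore equals $e_0|\Sigma|\,\bar G^0(x)\bar G(y)+o(e_0)$, where the bar denotes the average over $\Sigma$. By Dini's theorem $\bar G\to\bar G^0$ uniformly. Finally $(\partial_n+\Lambda_0)H=1/R$ on $\Sigma$, so Green's identity gives $H(y)=|\Sigma|\bar G^0(y)/R$. Thus
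\begin{equation}
G^0(x,y)-G(x,y)=\frac{e_0R^2}{|\Sigma|}\,[H(x)H(y)+o(1)].
\end{equation}
The prefactor equals $\kappa/(4\pi)$ for $d=3$ and is asymptotic to $1/[\pi\alpha\ln(1/s)]$ for $d=2$. Dividing by $G^0\geq c$ we get Eqs. (\ref{small}) and (\ref{hu}).

\section*{Appendix II}

Without absorption the itinerary is a Markov chain whose kernel ${\cal K}$ has the density $\sigma(x)G_j^0(x,y)$. By Eq. (\ref{bounds}), this density is bounded below on all walls of the current region. Hence, from any state, the particle reaches $\Omega_0$ within $M$ passages with probability at least $c$.

For $d=3$, a sojourn in $\Omega_0$ starting at $y$ never ends with probability $1-\int_{\partial\Omega_0}\sigma G_0^0=H_0(y)\geq c$. The total number of passages thus has an exponential tail. Taking it as $X$ gives Eq. (\ref{nuZ}) and $\langle\nu\rangle_a<\infty$.

For $d\leq2$ no flux escapes to infinity, so
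\begin{equation}\label{norm}
\int_{\partial\Omega_j}\sigma(x)G_j^0(x,y)\,dx=1 .
\end{equation}
By Eq. (\ref{norm}) and the symmetry of $G_j^0$, a density $w_j\sigma$ of entries into $\Omega_j$ produces the density $w_j\sigma$ of exits from it. Since $w_j\sigma$ agrees on the two sides of each wall, this density, once normalized, is stationary. The stationary mean of $h$ is then given by Eq. (\ref{b}) with $v_j=\iint\sigma(x)\sigma(y)h_jG_j^0\,dx\,dy$. The values of $v_j$ follow from Eq. (\ref{norm}) and from $\int_{\partial\Omega_j}\sigma H_j=1$ for $d=1$ and $2\pi$ for $d=2$.

The kernel $\bar{\cal K}=(M+1)^{-1}\sum_{m=1}^{M+1}{\cal K}^m$ dominates a fixed non-zero measure on the exits from $\Omega_0$. By Doeblin's theorem its powers converge to the stationary distribution uniformly and exponentially fast. Let $\varphi(\xi_m,\xi_{m-1})$ be a bounded function with stationary mean $\bar\varphi$, and let $\varphi_1(y)$ be the mean of $\varphi-\bar\varphi$ given $\xi_{m-1}=y$. The series $g_1=\sum_{n\geq0}\bar{\cal K}^n\varphi_1$ is a bounded solution of $(1-\bar{\cal K})g_1=\varphi_1$. Since $1-\bar{\cal K}$ equals $1-{\cal K}$ times a polynomial in ${\cal K}$, the equation $(1-{\cal K})g_2=\varphi_1$ has a bounded solution as well.

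It follows that $\sum_{m=2}^n[\varphi(\xi_m,\xi_{m-1})-\bar\varphi]+g_2(\xi_n)$ is a martingale with bounded increments. The Azuma--Hoeffding inequality gives, for each $\theta>0$,
\begin{equation}\label{azuma}
{\rm Prob}\Big(\Big|\sum_{m=1}^n\varphi(\xi_m,\xi_{m-1})-n\bar\varphi\Big|>\theta n\Big)\leq C_\theta\,{\rm e}^{-c_\theta n}.
\end{equation}
Take $\varphi=h$ and $X_\theta=\sup_{n\geq0}(|Z_n-bn|-\theta n)$. Since $|Z_n-bn|\leq Cn$, we have $\langle X_\theta\rangle\leq\sum_nCn\,C_\theta{\rm e}^{-c_\theta n}<\infty$. The inequality $|Z_n-bn|\leq\theta n+X_\theta$ holds for all $n$ at once, and hence for $n=\nu$ under any rule. The choice $\theta=b/2$ gives Eq. (\ref{nuZ}).

\section*{Appendix III}

We deduce Eq. (\ref{main}) from Eq. (\ref{lap}). By Eq. (\ref{Fb}), $W_*(t)+\Phi(1/t)$ lies between two constant multiples of $\omega(\Phi(1/t))$. Suppose that Eq. (\ref{main}) is false. Then there are times $t_n\to\infty$ and rules, one for each $n$, such that $A_n(1)-B_n(1)$ stays away from zero, where
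\begin{equation}
A_n(u)=\frac{W(t_nu)-W(\infty)}{\omega(\phi_n)},\qquad
B_n(u)=\frac{\langle F_\mu(Z\phi_nu^{-\mu})\rangle_a}{\omega(\phi_n)},\qquad \phi_n=\Phi(1/t_n).
\end{equation}
Here $W$, $Z$, and $\omega$ refer to the $n$-th rule. Concavity gives
\begin{equation}\label{conc}
\min(1,v)\chi(z)\leq\chi(vz)\leq\max(1,v)\chi(z),\qquad v>0,
\end{equation}
and the same inequalities hold for $\omega$.

By Eqs. (\ref{Fb}) and (\ref{conc}), both $B_n(u)$ and $|uB_n'(u)|$ are at most $C\max(1,u^{-\mu})$. By the Arzel\`a--Ascoli theorem, a subsequence of $B_n$ converges on $(0,\infty)$ to a continuous function $B$. Since $\mu<1$, dominated convergence gives $\hat B_n(p)\to\hat B(p)$ for every $p>0$.

From Eq. (\ref{F}) we have $p\hat B_n(p)=\langle\chi(Z\phi_np^\mu)\rangle_a/\omega(\phi_n)$. Moreover $\Phi(p/t_n)/\phi_n\to p^\mu$, also for $d=2$. Equation (\ref{lap}) with $s=p/t_n$, together with Eq. (\ref{conc}), now shows that $\hat A_n(p)-\hat B_n(p)\to0$. Thus $\hat A_n(p)\to\hat B(p)$ for every $p>0$.

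By the continuity theorem (Ref. \cite{feller}, Sec. XIII.1), convergence of the Laplace transforms of positive measures implies convergence of their distribution functions at the points where the limit is continuous. Hence $\int_0^uA_n\to\int_0^uB$ for every $u$. Each $A_n$ is non-increasing, so for $0<\theta<1$
\begin{equation}
\frac1\theta\int_1^{1+\theta}A_n(u)\,du\leq A_n(1)\leq\frac1\theta\int_{1-\theta}^1A_n(u)\,du .
\end{equation}
Letting first $n\to\infty$ and then $\theta\to0$, we get $A_n(1)\to B(1)$. Since also $B_n(1)\to B(1)$, this contradicts the choice of the sequence and proves Eq. (\ref{main}).

\begin{thebibliography}{99}
\bibitem{mk} R. Metzler and J. Klafter, Phys. Rep. {\bf 339}, 1 (2000).
\bibitem{tk2020} T. Koszto{\l}owicz, {\it Subdiffusion in a system with a partially permeable partially absorbing wall}, arXiv:2007.03389 (2020).
\bibitem{tk2015} T. Koszto{\l}owicz, {\it Random walk model of subdiffusion in a system with a thin membrane}, arXiv:1412.1380 (2014).
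\bibitem{lejay} A. Lejay, Ann. Appl. Probab. {\bf 26}, 1727 (2016).
\bibitem{moutal} N. Moutal and D. S. Grebenkov, {\it Diffusion across semi-permeable barriers: spectral properties, efficient computation, and applications}, arXiv:1807.06336 (2018).
\bibitem{bressloff} P. C. Bressloff, {\it Renewal equations for single-particle diffusion through a semipermeable interface}, arXiv:2211.12460 (2022); {\it Renewal equations for single-particle diffusion in multi-layered media}, arXiv:2301.02895 (2023).
\bibitem{tk2019} T. Koszto{\l}owicz, {\it Model of anomalous diffusion--absorption process in a system consisting of two different media separated by a thin membrane}, arXiv:1807.03501 (2018).
\bibitem{kay} T. Kay and L. Giuggioli, {\it Local time statistics and permeable barrier crossing: from Poisson to birth-death diffusion equations}, arXiv:2406.07142 (2024).
\bibitem{greb2024} D. S. Grebenkov, {\it Adsorption and permeation events in molecular diffusion}, arXiv:2410.03942 (2024).
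\bibitem{greb2020} D. S. Grebenkov, Phys. Rev. Lett. {\bf 125}, 078102 (2020).
\bibitem{grebmulti} D. S. Grebenkov, {\it Joint distribution of multiple boundary local times and related first-passage time problems with multiple targets}, arXiv:2008.12986 (2020); {\it Encounter propagator for multiple targets: a Dirichlet-to-Neumann spectral formalism}, arXiv:2609.19995 (2026).
\bibitem{huang} R. Huang, D. Kious, V. Sidoravicius, and P. Tarr\`es, {\it Explicit formula for the density of local times of Markov jump processes}, arXiv:1803.06930 (2018); M. Polettini, {\it BEST statistics of Markovian fluxes: a tale of Eulerian tours and Fermionic ghosts}, arXiv:1503.03045 (2015).
\bibitem{feller} W. Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. (Wiley, New York, 1971).
\bibitem{dk} D. A. Darling and M. Kac, Trans. Am. Math. Soc. {\bf 84}, 444 (1957).
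\bibitem{dfk} D. Denisov, S. Foss, and D. Korshunov, {\it Asymptotics of randomly stopped sums in the presence of heavy tails}, arXiv:0808.3697 (2008).
\bibitem{choi} J. Choi and S. Kim, {\it Green's functions for elliptic and parabolic systems with Robin-type boundary conditions}, arXiv:1404.2418 (2014).
\end{thebibliography}

\end{document}
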